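# Two choices in dynamic pricing: a short proof of instance-wise optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Lin and Slivkins proved that, in dynamic pricing, two-option menus are as good as full feedback around every value distribution, up to logarithmic factors. We give a short, self-contained proof of both halves of this theorem, with better bounds. The upper bound uses one kind of measurement: a comparison of two prices on the same customer. The lower bound uses one kind of perturbation: a step in the hazard rate, placed by Ekeland's variational argument.

## 1. Setting and results

A seller meets $T\ge2$ customers whose values $v\in[0,1]$ are drawn independently from an unknown distribution $F$. Each is offered a *menu* of options $(x,\pi)\in[0,1]^2$, meaning "get the item with probability $x$ and pay $\pi$". The outside option $(0,0)$ is always available and does not count towards the size of the menu. The customer maximizes $xv-\pi$, breaking ties towards larger $x$. The seller sees the choice. With *full feedback*, the seller also sees $v$ afterwards.

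Write
$$D(p)=\Pr(v\ge p),\qquad R(p)=pD(p),\qquad r=\max R=R(p^*),\qquad g(p)=r-R(p).$$
The maximum exists because $R$ is upper semicontinuous. We call $g(p)$ the *gap* of $p$. The *regret* is $Tr$ minus the expected total payment. Following [DLS], define
$$w(\delta)=\operatorname{diam}\{p:g(p)\le\delta\},\qquad N(\delta)=\lceil w(\delta)/\delta\rceil,$$
$$V=V_T(F)=\sup_{0<\delta\le1}\min\{T\delta,N(\delta)\}\ \ge 1.$$

We use three classes of distributions:

- $F$ is *MHR* if it has a density and its hazard rate $-D'/D$ is nondecreasing. Then $\ln D$ is concave.
- $F$ has *curvature* $\kappa\in(0,2)$ if $g(p)\ge\kappa(p-p^*)^2$ for all $p$.
- $F$ has *interval dimension* $d$ with multiplier $C$ if $N(\delta)\le C\delta^{-d}$ on $(0,1]$. Splitting at $\delta=T^{-1/(d+1)}$ then gives $V\le CT^{d/(d+1)}$.

All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

**Theorem 1.** A single algorithm, which knows only $T$ and uses menus of size at most two, has regret

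- (a) $O(V\log^4T)$ for every $F$, hence $O(CT^{d/(d+1)}\log^4T)$ in interval dimension $d$;
- (b) $O(\sqrt T\log^{3/2}T)$ for every $F$;
- (c) $O(\kappa^{-1/3}T^{1/3}\log^2T)$ if $F$ has curvature $\kappa$;
- (d) $O(T^{1/3}\log^2T)$ if $F$ is MHR.

**Theorem 2.** For every $F$ with $r>0$ and every $T\ge2$, there are distributions $G_0,G_1$ such that

- (a) every algorithm, even with infinite menus and full feedback, has regret at least $2^{-18}r^2V$ on $G_0$ or on $G_1$;
- (b) $V_T(G_i)\le2V$;
- (c) $H^2(F,G_i)\le2^{15}/(rV)^2$, where $H^2(F,G)=\frac12\int(\sqrt{dF}-\sqrt{dG})^2$.

Thus the algorithm has regret $O(V\log^4T)$ on each of $F,G_0,G_1$, while every algorithm has regret $\Omega(r^2V)$ on one of them. As $T\to\infty$ we have $V\to\sup N$. So the *decoys* $G_i$ converge to $F$ unless $N$ is bounded, in which case the regret is polylogarithmic. Section 4 derives the matching minimax lower bounds from the same construction.

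### Previous results

With posted prices alone, the minimax regret is $\widetilde\Theta(T^{2/3})$ [KL]. Theorems 1 and 2 are the main result of Dai, Lin and Slivkins [DLS, Theorems 3.4, 3.5 and 4.2], who obtain the following weaker factors.

| | [DLS] | Here |
|---|---|---|
| Theorem 1(a) | $\log^5T$ | $\log^4T$ |
| Theorem 1(b) | $\log^4T$ | $\log^{3/2}T$ |
| Theorem 1(c), (d) | $\log^4T$ | $\log^2T$ |
| Theorem 2(a) | $2^{-45}r^{12}$ | $2^{-18}r^2$ |
| Theorem 2(b) | $325\,r^{-3}$ | $2$ |
| Theorem 2(c) | $2^{20}r^{-6}$ | $2^{15}r^{-2}$ |

Zuo [Z] already has the bound in Theorem 1(b), even for oblivious adversarial values, using exponential weights with a flow-based estimator. That is a worst-case bound. I know of no earlier proof of the instance-dependent or $T^{1/3}$ bounds for two-option menus other than [DLS].

### What is new

The main contribution is the proof.

*Upper bound.* The algorithm of [DLS] estimates four kinds of probability masses by empirical Bernstein tests with random stopping times. It needs a special rule for discarding the last interval, a range decomposition to reassemble revenues, and a rescaling of the instance.

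We estimate revenue differences directly. Identity (1) below bounds their variance in advance. After a crude estimate of $r$, all sample sizes can therefore be fixed at the start of each phase, and one application of the ordinary Bernstein inequality covers every candidate price.

*Lower bound.* The decoys of [DLS] are built by moving mass, in two cases. This can create too many near-optimal prices, so each decoy is then repaired by a two-step "sharpening".

We show that sharpening alone suffices if it is applied to the hazard rate at a well-chosen point. Each decoy is one formula, (6). One inequality, (7), shows both that the decoys are separated and that they are no harder than $F$.

*Borrowed ideas.* The lopsided menu, phased refinement and elimination, dyadic organization and the idea of a sharp peak come from [DLS]. They also compute the second moment in (1), for two near-optimal prices, when comparing pricing with Lipschitz experts. Telescoping two-point differences appear in [Z]. Our parent rule is Fenwick's [F], and our initial estimate uses the stopping rule of [DKLR]. The quadratic decay of MHR revenue goes back to [HMR].

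We do not treat the further results of [DLS]: query complexity, adversarial values, and the refined and anytime lower bounds of their Theorems 4.4–4.6.

### Standard tools

We use only the following facts without proof (see [BLM, Ts]).

- **Chernoff.** Let $Y$ be a sum of independent $[0,1]$-valued variables. If $\mathbb EY\le K/2$, then $\Pr(Y\ge K)\le e^{-K/6}$. If $\mathbb EY\ge2K$, then $\Pr(Y\le K)\le e^{-K/6}$.
- **Bernstein.** Let $Y$ be a sum of independent centered variables, each at most $B$ in absolute value. Then $|Y|\le\sqrt{2u\operatorname{Var}Y}+\frac23Bu$ with probability at least $1-2e^{-u}$.
- **Divergences.** KL divergence is additive over independent samples and does not increase under (randomized) maps. Also $H^2\le\mathrm{KL}$, and total variation distance is at most $\sqrt{\mathrm{KL}/2}$.

## 2. Proof of Theorem 1

### Duels

Let $\gamma=1/T$. For prices $a<b$, the *duel* $(a,b)$ is the menu
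$$\bigl\{(1-\gamma,\ (1-\gamma)a),\ \ (1,\ (1-\gamma)a+\gamma b)\bigr\}.$$
The two utilities are $(1-\gamma)(v-a)$ and $(1-\gamma)(v-a)+\gamma(v-b)$. So the customer takes nothing if $v<a$, the first option if $a\le v<b$, and the second if $v\ge b$. The seller earns at least $R(a)-\gamma$ in expectation and observes
$$X=b\,\mathbf 1[v\ge b]-a\,\mathbf 1[v\ge a]\in[-a,\,b-a].$$
We have $\mathbb EX=R(b)-R(a)$ and
$$\begin{aligned}\mathbb EX^2&=a^2\bigl(D(a)-D(b)\bigr)+(b-a)^2D(b)\\&=a\bigl(R(a)-R(b)\bigr)+(b-a)R(b)\ \le\ g(b)+r\log_2(b/a).\end{aligned}\tag{1}$$

Define the *cost* of a round as the gap of the posted price, or of the lower price in a duel. The regret is at most $1$ plus the expected total cost.

### The algorithm

Let $L=\lceil\log_2T\rceil$, $K=(50L)^2$ and $S=\{2^{-1},\dots,2^{-L}\}$.

**Start.** Post the prices of $S$ in rotation until, after $n$ full rotations, one of them has earned at least $K$ in total. Put $\rho=5K/n$.

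**Phase $k=1,\dots,L$.** Put $\varepsilon=2^{-k}$ and $\Delta=\varepsilon\rho$.

1. List $S\cup2^{\varepsilon}S$ as $p_0<p_1<\dots<p_m$. Give $p_0$ the score $\sigma_0=0$.
2. For $i=1,\dots,m$, let $i'$ be $i$ with its last binary $1$ changed to $0$, and let $\ell_i=\varepsilon^{-1}\log_2(p_i/p_{i'})$. Run the duel $(p_{i'},p_i)$ for $n_i=\lceil K\ell_i/\Delta\rceil$ rounds. Let $\sigma_i$ be $\sigma_{i'}$ plus the average observed $X$.
3. Replace $S$ by $\{p_i:\sigma_i\ge\max_j\sigma_j-2\Delta\}$.

After phase $L$, keep posting any price in $S$.

In the analysis we let the customers continue forever and charge only the first $T$ rounds. We may assume $r>1/T$, since otherwise the regret is at most $1$. We may also discard events of total probability $O(1/T)$.

By induction, phase $k$ starts with $S\subseteq\{2^{-2j\varepsilon}:j=1,2,\dots\}\cap[2^{-L},1)$. Hence the old prices are exactly those with even index, and every $\ell_i\ge1$. Also $m<L2^k$. So each index has at most $2L$ binary digits, and there are at most $4^L$ scores in all phases together.

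### The start

Since $D$ is nonincreasing,
$$R(p)\ge(p/p^*)\,r\qquad\text{for }p\le p^*.\tag{2}$$
As $p^*\ge r>2^{-L}$, some $s\in S$ satisfies $s\le p^*\le2s$, and so $R(s)\ge r/2$. By Chernoff, with probability $1-O(1/T)$ no price earns $K$ in $\lfloor K/(2r)\rfloor$ rotations, while $s$ does so in $\lceil4K/r\rceil\le5K/r$ rotations. On this event
$$r\le\rho\le10r,$$
and the start costs at most $Lnr\le5KL$.

### The phases

**Lemma 3.** With probability $1-O(1/T)$, the following holds at the start of every phase $k$, and at the end with $k=L+1$: every $s\in S$ has $g(s)\le10\Delta$, and some $s\in S$ has $s\le p^*\le2^{2\varepsilon}s$.

*Proof.* The claim holds for $k=1$, because $g\le r\le\rho$. Suppose it holds for $k$, and condition on the history before that phase. Write $g_i=g(p_i)$ and
$$\sigma_i-g_0=-g_i+e_i.$$
The error $e_i$ is a sum of independent centered terms, one for each round of the at most $2L$ duels along the chain $i,i',i'',\dots,0$. Each term is at most $\Delta/K$ in absolute value.

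Every index $j\ne i$ on the chain is even, so $g_j\le10\Delta$. By (1), each duel $(p_{j'},p_j)$ on the chain contributes variance at most
$$\frac{g_j+\Delta\ell_j}{n_j}\le\frac{\Delta(g_j+\Delta)}K\le\frac{11(\Delta+g_i)^2}K.$$
Bernstein's inequality with $u=3L$ gives
$$|e_i|\le\Bigl(\sqrt{132L^2/K}+2L/K\Bigr)(\Delta+g_i)\le\tfrac14(\Delta+g_i),$$
except with probability $2e^{-3L}$. Over all scores in all phases, these probabilities sum to at most $2\cdot4^Le^{-3L}\le2/T$.

It follows that $\sigma_i-g_0\le\frac14\Delta-\frac34g_i$ for every $i$. By the induction hypothesis and step 1, some $p_j$ satisfies $p_j\le p^*\le2^\varepsilon p_j$. By (2) it has $g_j\le\varepsilon r\le\Delta$, so $\sigma_j-g_0\ge-\frac32\Delta$. Hence $p_j$ survives.

Every survivor $p_i$ has $\sigma_i\ge\sigma_j-2\Delta$, so $\frac14\Delta-\frac34g_i\ge-\frac72\Delta$. This gives $g_i\le5\Delta$, which is the claim for $k+1$. ∎

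### The total cost

Among indices $i$ whose last binary $1$ is in a given position, the intervals $(i',i]$ are disjoint. Therefore
$$\sum_i\ell_i\le2LM,\qquad\text{where }M=\frac1\varepsilon\log_2\frac{p_m}{p_0}=1+\frac1\varepsilon\log_2\frac{\max S}{\min S}.$$
Here $S$ is the set at the start of the phase. Since $\Delta\le5$, we have $n_i\le2K\ell_i/\Delta$. Each round costs at most $\delta:=10\Delta$, so the phase costs at most $40KLM=O(L^3M)$.

Note that $1/\varepsilon\le100r/\delta$. Hence at most seven phases have $\delta>r/2$, and each of them has $M\le L/\varepsilon\le200L$.

For $\delta\le r/2$, let $a$ and $b$ be the smallest and largest prices with gap at most $\delta$, and put $W(\delta)=r\ln(b/a)$. Then $M\le1+150\,W(\delta)/\delta$. Since $a\ge R(a)\ge r/2$, we also have $W(\delta)\le2w(\delta)$.

For any $\tau>0$, the phases with $\delta\le\tau$ cost at most $T\tau$ together. The rounds after phase $L$ cost $O(1)$ together. So the total cost is
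$$O\Bigl(L^4+T\tau+L^3\sum_{\tau<\delta\le r/2}\frac{W(\delta)}\delta\Bigr),\tag{3}$$
where $\delta$ runs over the $L$ values $10\rho2^{-k}$. All four parts follow from (3).

**(a)** Take $\tau=V/T$. For $\delta>\tau$, the definition of $V$ forces $N(\delta)\le V$. So each summand is at most $2V$.

**(b)** Since $W\le2$, the sum is $O(1/\tau)$. Take $\tau=L^{3/2}T^{-1/2}$.

**(c)** Since $W(\delta)\le4\sqrt{\delta/\kappa}$, the sum is $O((\kappa\tau)^{-1/2})$. Take $\tau=L^2\kappa^{-1/3}T^{-2/3}$.

**(d)** Concavity of $\ln D$ gives
$$r\ge R\Bigl(\frac{a+b}2\Bigr)\ge\frac{a+b}{2\sqrt{ab}}\sqrt{R(a)R(b)}\ge\cosh\Bigl(\frac{W(\delta)}{2r}\Bigr)(r-\delta).$$
Since $\cosh t\ge1+t^2/2$, we get $W(\delta)^2\le8r^2\delta/(r-\delta)\le16\delta$. Now argue as in (c) with $\kappa=1$. ∎

## 3. Proof of Theorem 2

We start with the standard two-point argument.

**Lemma 4.** Suppose that every price has gap at least $\eta$ under $G_0$ or under $G_1$, and that $\mathrm{KL}(G_0\|G_1)\le I\in(0,\infty]$. Then every algorithm, even with infinite menus and full feedback, has regret at least
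$$\frac\eta4\min\Bigl\{T,\ 1+\Bigl\lfloor\frac1{2I}\Bigr\rfloor\Bigr\}$$
on $G_0$ or on $G_1$.

*Proof.* We first replace menus by random prices, as in [M]. Under any menu, the customer's utility is convex in $v$, vanishes at $0$, and has the chosen allocation $x(v)$ as a subgradient. So $x$ is nondecreasing and the payment is $vx(v)-\int_0^vx$.

Let $\bar x\ge x$ be the right-continuous version of $x$. A random price with distribution function $\bar x+1-\bar x(1)$ on $[0,1]$ collects $v\bar x(v)-\int_0^v\bar x$ in expectation, which is no less. With full feedback, we may therefore assume that the algorithm posts prices.

In a round $t\le1+1/(2I)$, the laws of the posted price under $G_0$ and $G_1$ are within total variation distance $\sqrt{(t-1)I/2}\le1/2$. So the two expected gaps add up to at least $\eta/2$. Sum over these rounds, and note that gaps in later rounds are nonnegative. ∎

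If $rV<160$, then (c) is vacuous, as it is in [DLS], because $H^2\le1$. Take the point masses at $1/2$ and $1$. Both have $N\le2$, and Lemma 4 with $\eta=1/2$ gives regret at least $1/8$.

From now on assume $rV\ge160$, and put
$$\theta=\frac{40}{rV}\le\frac14.$$
Define the cumulative hazard, the distance it induces, and the logarithmic gap:
$$\Lambda(p)=-\ln D(p),\qquad h(p,q)=|\Lambda(p)-\Lambda(q)|,\qquad f(p)=\ln\frac r{R(p)}.$$
Since $\ln p=\ln r-f(p)+\Lambda(p)$, prices with positive revenue satisfy
$$|p-q|\le|\ln p-\ln q|\le|f(p)-f(q)|+h(p,q).\tag{4}$$

### Step 1: two centers

Choose $\Delta$ with $\min\{T\Delta,N(\Delta)\}\ge V/2$. Then $w(\Delta)\ge(V/2-1)\Delta$, so some $q$ has $g(q)\le\Delta$ and $|q-p^*|\ge V\Delta/5$. In particular $\Delta\le5/V\le r/2$, and
$$f(q)\le2\Delta/r=\theta V\Delta/20.$$

Let $z_0=p^*$. As in Ekeland's variational principle [E], let $z_1$ minimize $f(p)+\theta h(p,q)$. Equivalently, $z_1$ maximizes $p\,e^{-\Lambda(p)-\theta h(p,q)}$. The maximum exists because the exponential factor is nonincreasing and left-continuous in $p$.

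Both centers $z\in\{z_0,z_1\}$ satisfy
$$f(p)\ge f(z)-\theta h(p,z)\qquad\text{for all }p.\tag{5}$$
This is trivial for $z_0$, and follows from the triangle inequality for $z_1$.

Comparing $z_1$ with $q$ gives $f(z_1)+\theta h(z_1,q)\le f(q)$. Hence $g(z_1)\le\Delta$ and $h(z_1,q)\le V\Delta/20$. By (4), $h(z_0,q)\ge V\Delta/5-V\Delta/20$. Since $V\Delta\le5$, we conclude that
$$\bar h:=\min\{1,h(z_0,z_1)\}\ge V\Delta/10.$$

### Step 2: the decoys

For a step function $\alpha:[0,\infty)\to[\frac12,\frac32]$, let $Y_\alpha$ be a random variable with $\Pr(Y_\alpha\ge s)=\exp(-\int_0^s\alpha)$. Let $F_\alpha$ be the law of $\max\{p\in[0,1]:\Lambda(p)\le Y_\alpha\}$. The maximum exists because $\Lambda$ is nondecreasing and left-continuous, with $\Lambda(0)=0$. The demand of $F_\alpha$ at $p$ is $\exp(-\int_0^{\Lambda(p)}\alpha)$. In particular, $\alpha\equiv1$ gives $F$, with or without atoms.

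The decoy $G_i$ with center $z=z_i$ is $F_\alpha$, where $\alpha=1-2\theta$ below $\Lambda(z)$ and $\alpha=1+2\theta$ from there on. Its revenue curve is
$$R_z(p)=e^{2\theta\Lambda(z)}\,R(p)\,e^{-2\theta h(p,z)}.\tag{6}$$

Let $R(p)>0$. By (5),
$$y:=\ln\frac{R_z(z)}{R_z(p)}=f(p)-f(z)+2\theta h(p,z)\ge\theta h(p,z).$$
So $z$ is optimal for its decoy. Moreover $|f(p)-f(z)|=|y-2\theta h(p,z)|\le y$, so (4) gives $|p-z|\le y+y/\theta\le2y/\theta$.

The gap of $p$ under the decoy is $g_z(p)=R_z(z)(1-e^{-y})$, and $R_z(z)\ge r/2$. Using $1-e^{-\theta t/2}\ge\theta t/3$ for $t\in[0,1]$, we obtain
$$g_z(p)\ge\frac6V\max\Bigl\{|p-z|,\ \min\{1,2h(p,z)\}\Bigr\}.\tag{7}$$
This also holds when $R(p)=0$, since then $g_z(p)\ge r/2\ge6/V$.

By the first term in (7), each decoy has $N_{G_i}(\delta)\le\lceil V/3\rceil\le V/2$ for every $\delta$. This proves (b). By the second term and the triangle inequality, every price has gap at least $6\bar h/V$ under one of the decoys.

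### Step 3: divergences

The density of $Y_\alpha$ is $\alpha(s)\Pr(Y_\alpha\ge s)$. The laws $F_\alpha$ and $F_\beta$ are images of $Y_\alpha$ and $Y_\beta$ under the same map. Using $\ln t\le t-1$, we get
$$\mathrm{KL}(F_\alpha\|F_\beta)\le\int_0^\infty\Bigl(\alpha\ln\frac\alpha\beta-\alpha+\beta\Bigr)\Pr(Y_\alpha\ge s)\,ds\le2\int_0^\infty(\alpha-\beta)^2e^{-s/2}\,ds.$$

The rates of $F$ and $G_i$ differ by $2\theta$ everywhere. So $H^2(F,G_i)\le16\theta^2\le2^{15}/(rV)^2$, which proves (c).

The rates of $G_0$ and $G_1$ differ by $4\theta$ on an interval of length $h(z_0,z_1)$ and agree elsewhere. So $\mathrm{KL}(G_0\|G_1)\le64\theta^2\bar h$. By Lemma 4, the regret on one of them is at least
$$\frac{3\bar h}{2V}\min\Bigl\{T,\frac1{128\theta^2\bar h}\Bigr\}\ge\min\Bigl\{\frac{3T\Delta}{20},\frac{3r^2V}{409600}\Bigr\}\ge2^{-18}r^2V.$$
This proves (a). ∎

## 4. The minimax rates

The same decoys give the minimax lower bounds of [DLS, Theorem 4.1], which are proved there by a separate construction for each class.

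**Corollary 5.** For large $T$ (depending on $d$ or $\kappa$), even with infinite menus and full feedback, the minimax regret is

- $\Omega(\sqrt T)$ over all distributions;
- $\Omega(T^{1/3})$ over MHR distributions;
- $\Omega(T^{d/(d+1)})$ in interval dimension $d\in(0,1)$, with multiplier $5$;
- $\Omega((T/\kappa)^{1/3})$ for curvature $\kappa\in(0,2)$.

*Proof.* In each case we choose $F$ with $r\ge1/4$ and $V$ at least of the stated order, so that $rV\ge160$ for large $T$. It remains to check that the decoys lie in the class. We use the following consequence of (6) and the optimality of $z$:
$$g_z(p)\ge R(z)-R(p)\ge g(p)-\Delta.\tag{8}$$

*All distributions.* Let $F$ be uniform on $\{\frac12,1\}$. Then $w\ge1/2$, so $V\ge\sqrt{T/2}$.

*MHR.* Let $F$ be uniform on $[0,1]$. Then $g(p)=(p-\frac12)^2$, so $V\ge T^{1/3}$. The hazard rate of a decoy is that of $F$ times a positive nondecreasing step function. So the decoys are MHR.

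For the last two classes, take $R(p)=p$ on $[0,\frac12]$ and $R(p)=\frac12-\kappa(p-\frac12)^\nu$ on $[\frac12,1]$. For the parameters below, $R(p)/p$ is continuous, nonnegative and nonincreasing, so it is a demand curve.

*Dimension $d$.* Take $\kappa=1$ and $\nu=1/(1-d)$. Then $w(\delta)\le\delta+\delta^{1-d}$, with equality for small $\delta$. Hence $N(\delta)\le3\delta^{-d}$ and $V\ge T^{d/(d+1)}$. For $\delta\le\Delta$, we have $N_{G_i}(\delta)\le V/2\le N(\Delta)\le3\delta^{-d}$. For $\delta>\Delta$, (8) gives $N_{G_i}(\delta)\le\lceil w(2\delta)/\delta\rceil\le5\delta^{-d}$.

*Curvature $\kappa$.* Take $\nu=2$. Then $F$ has curvature $\kappa$ and $V\ge(T/\kappa)^{1/3}$. Put $c=1/(\kappa V)$, which tends to $0$. Step 1 gives $V\Delta/5\le|q-p^*|\le\sqrt{\Delta/\kappa}$. Hence $\Delta\le25\kappa c^2$ and $z\le\frac12+5c$. Also $z\ge\frac12$, since $R_z(p)=p$ on $[0,\frac12]$.

Let $t=|p-z|$. We need $g_z(p)\ge\kappa t^2$. This follows from (8) if $p\ge z$, and from (7) if $t\le6c$. Otherwise $p<\frac12$ and $6c<t\le\frac12+5c$, and (8) gives
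$$g_z(p)-\kappa t^2\ge t-5c-25\kappa c^2-\kappa t^2.$$
The right side is concave in $t$. At the two endpoints it equals $c-61\kappa c^2$ and $\frac12-\frac\kappa4-O(c)$. Both are positive for large $T$. ∎
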